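\documentclass[12pt, a4paper]{amsart}

\usepackage[hmargin=30mm, vmargin=25mm, includefoot, twoside]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[bookmarksopen=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathfrak{B}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Gz}{\mathcal{G}^{(0)}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\so}{\mathrm{s}}
\newcommand{\ra}{\mathrm{r}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Roe}{\mathbf{C}^*_{\mathrm{dyn}}}
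\newcommand{\QL}{\mathbf{C}^*_{\mathrm{dyn},\mathrm{q}}}

\begin{document}

\title[Asymptotic expansion and rank-one projections]{Asymptotic expansion and rank-one projections in Roe type algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu, Wang and Zhang proved that a rank-one projection lies in the dynamical Roe algebra of a groupoid if and only if it is dynamically quasi-local, if and only if the groupoid is asymptotically expanding in the associated measure. We give a short self-contained proof of this theorem, including its versions for block-rank-one projections and for prescribed families of bisections. The proof needs no structure theorem and no spectral gap. Each approximating operator is a polynomial in a single Laplacian times a cut-off function, and the cut-off comes from maximising a quadratic form over a cube.
\end{abstract}

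\maketitle

\section{Introduction}\label{sec:intro}

The averaging projection of a sequence of expander graphs is a norm limit of finite propagation operators, because the graph Laplacians have a uniform spectral gap. This fact underlies the counterexamples to the coarse Baum--Connes conjecture in \cite{HLS02}. Quasi-locality of the same projection is equivalent to a weaker condition, called asymptotic expansion \cite{LNSZ21}, under which the spectral gap may disappear.

A quasi-local operator need not be a norm limit of finite propagation operators \cite{Oza}. For block-rank-one projections, however, the two properties agree. This was proved for averaging projections on sequences of finite metric spaces in \cite{KLVZ21}, for general block-rank-one projections on such spaces in \cite{LSZ23}, and for averaging projections of group actions in \cite{LVZ23}. Lu, Wang and Zhang \cite{LWZ25} then found a theorem on groupoids which contains all three results. The purpose of this paper is to give a simpler proof of their theorem.

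\subsection{The theorem}

Let $\Gr$ be a groupoid with a length function, and let $\mu$ be an arbitrary measure on a $\sigma$-algebra $\RR$ of subsets of $\Gz$. If $P\in\B(L^2(\Gz,\mu))$ is the projection onto the span of a unit vector $\xi$, its \emph{associated measure} is the probability measure $\mathrm{d}\nu\coloneqq|\xi|^2\dd\mu$. The other notions in the following statement are recalled in Section~\ref{sec:prelim}.

\begin{introthm}[{\cite[Theorem 5.3]{LWZ25}}]\label{thm:A}
For a rank-one projection $P\in\B(L^2(\Gz,\mu))$ with associated measure $\nu$, the following are equivalent:
\begin{enumerate}
 \item $P$ belongs to the dynamical Roe algebra $\Roe(\Gr)$;
 \item $P$ belongs to the dynamical quasi-local algebra $\QL(\Gr)$;
 \item $\Gr$ is asymptotically expanding in measure $\nu$.
\end{enumerate}
\end{introthm}

The implications ``(1) $\Rightarrow$ (2) $\Rightarrow$ (3)'' take a few lines, and the substance lies in ``(3) $\Rightarrow$ (1)''. We prove it with explicit constants (Proposition~\ref{prop:approx}), so that the two variants \cite[Theorems 5.3$'$ and 5.3$''$]{LWZ25} follow at once (Theorems~\ref{thm:family} and~\ref{thm:KK}).

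\subsection{Earlier proofs and the present one}

The proof in \cite{LWZ25}, like those in \cite{KLVZ21,LSZ23,LVZ23}, recovers the missing spectral gap on large subsets. One amplifies the expansion, discards the points where Radon--Nikodym derivatives are extreme, and removes a maximal F{\o}lner set. The outcome is a structure theorem, which exhausts the space by domains of expansion. Each domain is then given a Markov kernel and a new reversing measure, the Cheeger inequality of Lawler and Sokal \cite{LS88} yields a spectral gap, and the resulting projections are carried back to the original space. The recent self-contained quantitative proof for metric spaces by Zhang and Zhu \cite[Section 4]{ZZ26} follows the same outline. Related spectral gap theorems for strongly ergodic equivalence relations and actions were obtained in \cite{HMV19,Mar18}.

We do not look for a spectral gap. Working on $L^2(\Gz,\nu)$, where $P$ becomes the projection $P_\nu$ onto the constants, we argue in two steps.
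\begin{enumerate}
 \item[(a)] Integrating the expansion inequality over level sets shows that, for a suitable Laplacian $\Delta$ and large $n$, the operator $(1-\Delta)^n-P_\nu$ is small as a map from $L^\infty$ to $L^2$.
 \item[(b)] An operator which is small from $L^\infty$ to $L^2$ becomes small from $L^2$ to $L^2$ after multiplication by a function $h$ with $\|1-h\|_2$ small. This step involves no geometry.
\end{enumerate}
Hence $(1-\Delta)^nh$ is close to $P_\nu$ in norm. None of the stages listed in the previous paragraph is needed. In particular, the structure theorem of \cite{LWZ25}, which has its own interest, is neither used nor reproved. Our tools are the Hahn decomposition, Fubini's theorem, the spectral theorem and weak compactness in Hilbert space.

Both steps have antecedents in other subjects. The inequality behind (a) is a weak Poincar\'e inequality, and the use of such inequalities in place of a spectral gap was developed by R\"ockner and Wang \cite{RW01}. Our Laplacian weights an edge by the mass of its lighter endpoint, as the Metropolis chain does \cite{Met53}. Step (b) is a form of the Grothendieck--Pietsch factorisation; see \cite[Proposition 15.11]{LT91} for matrices. Bounding the $\ell^\infty\to\ell^2$ norm and then deleting a few columns is the method of the Kashin--Tzafriri theorem (see \cite{Tro09}), and it was applied to random graphs in \cite{LLV17}. We include a direct proof of (b), for which we claim no priority; it perturbs the unsaturated coordinates of a point in a cube, a device familiar from discrepancy theory \cite{BF81}. The easy implications and the passage from $\mu$ to $\nu$ follow \cite[Proposition 4.7 and Lemma 5.5]{LWZ25}. What is new, to our knowledge, is that (a) and (b) suffice for Theorem~\ref{thm:A}.

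\subsection{Organisation}

Section~\ref{sec:prelim} fixes the terminology. The weak Poincar\'e inequality is proved in Section~\ref{sec:poincare} and the cut-off function is constructed in Section~\ref{sec:cutoff}. They are combined in Section~\ref{sec:main} to prove Theorem~\ref{thm:A} and its variants. Section~\ref{sec:examples} specialises to group actions and metric spaces.

\section{Preliminaries}\label{sec:prelim}

The definitions in this section are those of \cite{LWZ25}, in slightly shorter notation.

\subsection{Basic notions for groupoids}

Let $\Gr$ be a groupoid with source map $\so$, range map $\ra$ and unit space $X\coloneqq\Gz$. We fix a \emph{length function} $\ell\colon\Gr\to[0,\infty)$, which means that $\ell|_X=0$, $\ell(\gamma^{-1})=\ell(\gamma)$ and $\ell(\gamma\gamma')\le\ell(\gamma)+\ell(\gamma')$. We also fix a measure space structure $(X,\RR,\mu)$, with no finiteness assumption.

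A \emph{bisection} is a subset $K\subseteq\Gr$ on which $\so$ and $\ra$ are injective. It determines a bijection $\tau_K\colon\so(K)\to\ra(K)$, $\so(\gamma)\mapsto\ra(\gamma)$. It is \emph{admissible} if $\ell$ is bounded on $K$, the sets $\so(K),\ra(K)$ are measurable, and both $\tau_K$ and $\tau_K^{-1}$ preserve measurable sets and null sets.

\begin{defn}\label{defn:NL}
An \emph{$(N,L)$-set} is a union $K=\bigcup_{i=1}^NK_i$ of admissible bisections such that some $K_i$ equals $X$, inversion permutes $K_1,\dots,K_N$, and $\ell\le L$ on $K$.
\end{defn}

These are the unital symmetric $N$-decomposable sets of length at most $L$ in \cite{LWZ25}. For such $K$ and $A\in\RR$, we write
\[
K[A]\coloneqq\ra(K\cdot A)=\bigcup_{i=1}^N\tau_{K_i}(A\cap\so(K_i)),
\]
a measurable set containing $A$. Products of admissible bisections are admissible, so $K^n$ is an $(N^n,nL)$-set.

\subsection{Dynamical propagation and quasi-locality}

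Given an $(N,L)$-set $K$, we call $A,B\in\RR$ \emph{$K$-separated} if $\mu(K[A]\cap B)=0$. Bounded functions are identified with multiplication operators.

\begin{defn}
Let $T\in\B(L^2(X,\mu))$.
\begin{enumerate}
 \item $T$ has \emph{propagation in $K$} if $\chi_AT\chi_B=0$ for all $K$-separated $A,B$. The \emph{dynamical Roe algebra} $\Roe(\Gr)$ is the norm closure of the set of all such operators, as $N,L$ and $K$ vary.
 \item $T$ is \emph{dynamically quasi-local} if for every $\epsilon>0$ there are $N,L$ and an $(N,L)$-set $K$ with $\|\chi_AT\chi_B\|<\epsilon$ for all $K$-separated $A,B$. These operators form the \emph{dynamical quasi-local algebra} $\QL(\Gr)$.
\end{enumerate}
\end{defn}

\subsection{Asymptotic expansion}

From now on $\xi\in L^2(X,\mu)$ is a unit vector, $P$ is the projection onto its span, and $\mathrm{d}\nu=|\xi|^2\dd\mu$.

\begin{defn}\label{defn:expansion}
Let $\alpha\in(0,\frac12]$ and $C>0$. An $(N,L)$-set $K$ is \emph{$(\alpha,C)$-expanding} if
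\[
\nu(K[A]\setminus A)>C\nu(A)\quad\text{for all }A\in\RR\text{ with }\alpha\le\nu(A)\le\tfrac12 .
\]
The groupoid $\Gr$ is \emph{asymptotically expanding in measure $\nu$} if for every $\alpha\in(0,\frac12]$ it contains an $(\alpha,C_\alpha)$-expanding $(N_\alpha,L_\alpha)$-set, for some $C_\alpha,N_\alpha,L_\alpha>0$. These three functions of $\alpha$ are called \emph{expansion parameters}.
\end{defn}

Since $C$ can always be decreased, we assume throughout that $C\le1$.

\begin{rem}
In Definition~\ref{defn:expansion} admissibility refers to $\mu$. Using $\nu$ instead gives the same notion, with the same parameters. Indeed, $\mu$ and $\nu$ have the same null sets inside $Z\coloneqq\{\xi\ne0\}$. Given an $(N,L)$-set $K$ for either measure, replace each $K_i\neq X$ by $K_i\cap\so^{-1}(Z)\cap\ra^{-1}(Z)$. This produces an $(N,L)$-set $K'$ for both measures, and
\[
K'[A]\setminus A\supseteq Z\cap\big(K[A\cap Z]\setminus(A\cap Z)\big).
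\]
As $\nu(Z)=1$, the set $K'$ is $(\alpha,C)$-expanding whenever $K$ is.
\end{rem}

\section{Asymptotic expansion and a weak Poincar\'e inequality}\label{sec:poincare}

In this section we fix an $(\alpha,C)$-expanding $(N,L)$-set $K=\bigcup_{i=1}^NK_i$. Here and below, the norms $\|\cdot\|_p$ and the inner product refer to $\nu$. We write $\one$ for the constant function and $P_\nu f\coloneqq\langle f,\one\rangle\one$ for the averaging projection on $L^2(X,\nu)$.

\subsection{The Laplacian}

Think of the elements of $K$ as edges. We first orient every edge from its lighter endpoint to its heavier one. For each $i$, take a Hahn decomposition $\so(K_i)=S^+\sqcup S^-$ for the finite signed measure $A\mapsto\nu(\tau_{K_i}(A))-\nu(A)$. Keep the restriction of $\tau_{K_i}$ to $S^+$, and the inverse of its restriction to $S^-$. This gives measurable isomorphisms $\tau_j\colon S_j\to\tau_j(S_j)$ between measurable subsets of $X$, for $j=1,\dots,2N$, such that:
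\begin{enumerate}
 \item[(O1)] $\nu(\tau_j(A))\ge\nu(A)$ for every measurable $A\subseteq S_j$;
 \item[(O2)] the pairs $(\so(\gamma),\ra(\gamma))$ with $\gamma\in K$ are exactly the pairs $(z,\tau_j(z))$ and $(\tau_j(z),z)$ with $1\le j\le 2N$ and $z\in S_j$.
\end{enumerate}
Let $V_jf$ equal $f\circ\tau_j$ on $S_j$ and $0$ elsewhere. By (O1), $V_j$ is a well-defined contraction on $L^2(X,\nu)$. Set
\[
D_j\coloneqq\chi_{S_j}-V_j,\qquad
\Delta\coloneqq\frac1{8N}\sum_{j=1}^{2N}D_j^*D_j
\qquad\text{and}\qquad
\partial(f)\coloneqq\sum_{j=1}^{2N}\|D_jf\|_1 .
\]
Then $0\le\Delta\le1$, $\Delta\one=0$, and $\Delta$ preserves real functions. Since $\|\cdot\|_1\le\|\cdot\|_2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{EQ:CS}
\partial(f)\le4N\langle\Delta f,f\rangle^{1/2}.
\end{equation}

To record propagation, call $T\in\B(L^2(X,\nu))$ \emph{$k$-local} if $\chi_AT=\chi_AT\chi_{K^k[A]}$ for all $A\in\RR$, where $K^0\coloneqq X$. The $k$-local operators form a linear space which increases with $k$. Multiplication operators are $0$-local, and the product of a $k$-local and a $k'$-local operator is $(k+k')$-local. By (O2) and the identities
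\[
\chi_AV_j=V_j\chi_{\tau_j(A\cap S_j)}\quad\text{and}\quad\chi_AV_j^*=V_j^*\chi_{\tau_j^{-1}(A)},
\]
both $V_j$ and $V_j^*$ are $1$-local. Hence $\Delta$ is $2$-local.

\subsection{From sets to functions}

The next lemma is the reason why no bound on Radon--Nikodym derivatives is required.

\begin{lem}\label{lem:sets}
If $A\in\RR$ and $2\alpha\le\nu(A)\le\frac12$, then $\partial(\chi_A)\ge\frac C2\nu(A)$.
\end{lem}

\begin{proof}
Consider the lighter endpoints of the edges between $A$ and its complement:
\[
W\coloneqq\bigcup_{j=1}^{2N}\{z\in S_j\mid\chi_A(z)\ne\chi_A(\tau_j(z))\}.
\]
Then $\nu(W)\le\partial(\chi_A)$, so we are done if $\nu(W)\ge\frac12\nu(A)$. Otherwise $A'\coloneqq A\setminus W$ satisfies $\nu(A')\ge\frac12\nu(A)\ge\alpha$. Let $y\in K[A']\setminus A'$. If $y\in A$, then $y\in W$. If $y\notin A$, then $y$ is joined by an edge to some $x\in A'$; by (O2) one of $x,y$ lies in $W$, and it is not $x$. Thus $K[A']\setminus A'\subseteq W$, and expansion gives $\nu(W)>C\nu(A')\ge\frac C2\nu(A)$.
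\end{proof}

\begin{prop}\label{prop:poincare}
For every real $g\in L^2(X,\nu)$ with $\|g\|_2\le1$, we have
\[
\|g-P_\nu g\|_1\le\frac{16N}{C}\langle\Delta g,g\rangle^{1/2}+12\sqrt\alpha .
\]
\end{prop}

\begin{proof}
For $t\ne0$, put $A_t\coloneqq\{g>t\}$ and $a(t)\coloneqq\min\{\nu(A_t),1-\nu(A_t)\}$. Chebyshev's inequality gives $a(t)\le t^{-2}$. When $a(t)\ge2\alpha$, Lemma~\ref{lem:sets} applies to $A_t$ or to its complement, and $\partial(\chi_{A_t})=\partial(\chi_{X\setminus A_t})$. So in all cases
\[
a(t)\le\tfrac2C\,\partial(\chi_{A_t})+\min\{2\alpha,t^{-2}\}.
\]
The identity $|g(x)-g(y)|=\int_\R|\chi_{A_t}(x)-\chi_{A_t}(y)|\dd t$ and Fubini's theorem show that $\int_\R\partial(\chi_{A_t})\dd t=\partial(g)$, and also that
\begin{align*}
\|g-P_\nu g\|_1&\le\iint|g(x)-g(y)|\dd\nu(x)\dd\nu(y)=2\int_\R\nu(A_t)(1-\nu(A_t))\dd t\\
&\le2\int_\R a(t)\dd t\le\frac4C\,\partial(g)+8\sqrt{2\alpha}.
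\end{align*}
Now apply \eqref{EQ:CS}.
\end{proof}

\section{Cut-off functions}\label{sec:cutoff}

The following lemma holds on any probability space $(X,\RR,\nu)$.

\begin{lem}\label{lem:cutoff}
Let $T\in\B(L^2(X,\nu))$ preserve real functions, and suppose that $\|Tf\|_2\le\delta$ for every measurable $f\colon X\to[-1,1]$. Then for every $\eta>0$ there is a measurable $h\colon X\to[0,1]$ such that
\[
\int_X(1-h)\dd\nu\le\frac{\delta^2}{\eta^2}
\qquad\text{and}\qquad
\|T(hg)\|_2\le\eta\|g\|_2\quad\text{for all }g\in L^2(X,\nu).
\]
\end{lem}

\begin{proof}
Let $\pi$ be a finite measurable partition of $X$, and let $E_\pi$ be the finite-dimensional space of real functions constant on its cells. Choose $f$ maximising the quadratic form
\[
q(f)\coloneqq\|Tf\|_2^2-\eta^2\|f\|_2^2
\]
over the cube $\{f\in E_\pi\mid |f|\le1\}$, and set $Y\coloneqq\{|f|<1\}$. Since $q(f)\ge q(0)=0$,
\[
\eta^2\nu(X\setminus Y)\le\eta^2\|f\|_2^2\le\|Tf\|_2^2\le\delta^2 .
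\]
For $g\in E_\pi$ and small $t>0$, both functions $f\pm t\chi_Yg$ lie in the cube. Therefore
\[
2t^2q(\chi_Yg)=q(f+t\chi_Yg)+q(f-t\chi_Yg)-2q(f)\le0,
\]
and so $\|T(\chi_Yg)\|_2\le\eta\|g\|_2$.

Let $H_\pi\subseteq L^2(X,\nu)$ consist of all $h$ with $0\le h\le1$ which satisfy the first required inequality, and the second one for $g\in E_\pi$. We have just seen that $\chi_Y\in H_\pi$. The set $H_\pi$ is bounded, closed and convex, hence weakly compact, and it decreases when $\pi$ is refined. By the finite intersection property, some $h$ lies in every $H_\pi$. For this $h$ the second inequality holds for all real simple $g$, and by density for all real $g$. It extends to complex $g$ because $\|T(hg)\|_2^2=\|T(h\operatorname{Re}g)\|_2^2+\|T(h\operatorname{Im}g)\|_2^2$.
\end{proof}

\section{Main results}\label{sec:main}

We can now construct the approximating operators.

\begin{prop}\label{prop:approx}
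Let $K$ be an $(\alpha,C)$-expanding $(N,L)$-set with $C\le1$, and let $n\ge16N^2/(C^2\alpha)$ be an integer. Then there is a contraction $T\in\B(L^2(X,\mu))$ with propagation in $K^{2n}$ such that $\|T-P\|\le8\alpha^{1/4}$.
\end{prop}

\begin{proof}
Take $\Delta$ from Section~\ref{sec:poincare}, and put $Q\coloneqq(1-\Delta)^n$ and $\delta\coloneqq16\sqrt\alpha$. Then $Q$ is a positive contraction fixing $\one$, so $P_\nu Q=P_\nu$. For real $u$ with $\|u\|_2\le1$, the function $g\coloneqq Qu$ is real, $\|g\|_2\le1$, and by the spectral theorem
\[
\langle\Delta g,g\rangle\le\max_{0\le t\le1}t(1-t)^{2n}\le\frac1n .
\]
Hence Proposition~\ref{prop:poincare} gives
\[
\|(Q-P_\nu)u\|_1=\|g-P_\nu g\|_1\le\frac{16N}{C\sqrt n}+12\sqrt\alpha\le\delta .
\]
For measurable $f\colon X\to[-1,1]$ we obtain $|\langle(Q-P_\nu)f,u\rangle|=|\langle f,(Q-P_\nu)u\rangle|\le\delta$ for all such $u$, that is, $\|(Q-P_\nu)f\|_2\le\delta$.

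Apply Lemma~\ref{lem:cutoff} to $Q-P_\nu$ with $\eta=\sqrt\delta$, and regard the resulting $h$ as a multiplication operator. Since $\|P_\nu(1-h)\|^2=\|1-h\|_2^2\le\int(1-h)\dd\nu\le\delta$, we have
\[
\|Qh-P_\nu\|\le\|(Q-P_\nu)h\|+\|P_\nu(1-h)\|\le2\sqrt\delta=8\alpha^{1/4}.
\]

It remains to return to $\mu$. The isometry $U\colon L^2(X,\nu)\to L^2(X,\mu)$, $f\mapsto f\xi$, satisfies $UP_\nu U^*=P$ and $U\chi_A=\chi_AU$ for $A\in\RR$. So the contraction $T\coloneqq UQhU^*$ is within $8\alpha^{1/4}$ of $P$. As $Qh$ is $2n$-local,
\[
\chi_AT\chi_B=U\chi_AQh\,\chi_{K^{2n}[A]\cap B}\,U^* .
\]
This vanishes for $K^{2n}$-separated $A,B$, because $\mu$-null sets are $\nu$-null.
\end{proof}

In the other direction we use the standard computation from \cite{LNSZ21,LWZ25}.

\begin{lem}\label{lem:easy}
Let $\alpha\in(0,\frac12]$, and let $K$ be an $(N,L)$-set such that $\|\chi_AP\chi_B\|<\frac12\sqrt\alpha$ for all $K$-separated $A,B$. Then $K$ is $(\alpha,\frac12)$-expanding.
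\end{lem}

\begin{proof}
Let $\alpha\le\nu(A)\le\frac12$ and $B\coloneqq X\setminus K[A]$. Since $\chi_AP\chi_B$ is the rank-one operator built from $\chi_A\xi$ and $\chi_B\xi$, we have $\nu(A)\nu(B)=\|\chi_AP\chi_B\|^2<\frac\alpha4$. Hence $\nu(B)<\frac14$ and $\nu(K[A]\setminus A)=1-\nu(A)-\nu(B)>\frac14\ge\frac12\nu(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
``(1) $\Rightarrow$ (2)'': If $T$ has propagation in $K$ and $\|P-T\|<\epsilon$, then $\|\chi_AP\chi_B\|=\|\chi_A(P-T)\chi_B\|<\epsilon$ for all $K$-separated $A,B$.

``(2) $\Rightarrow$ (3)'' is Lemma~\ref{lem:easy}.

``(3) $\Rightarrow$ (1)'' follows from Proposition~\ref{prop:approx} by letting $\alpha\to0$.
\end{proof}

We turn to the two variants. For $m\in\N$, let $\Gr_m$ be a groupoid with a length function and a measure $\mu_m$ on its unit space $X_m$. Give $\Gr\coloneqq\bigsqcup_m\Gr_m$ the disjoint union of the length functions and of the measure spaces, so that $L^2(X,\mu)=\bigoplus_mL^2(X_m,\mu_m)$.

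\begin{thm}[{\cite[Theorem 5.3$'$]{LWZ25}}]\label{thm:family}
Let $P_m\in\B(L^2(X_m,\mu_m))$ be rank-one projections with associated measures $\nu_m$, and let $P\coloneqq\bigoplus_mP_m$. The following are equivalent:
\begin{enumerate}
 \item $P\in\Roe(\Gr)$;
 \item $P\in\QL(\Gr)$;
 \item each $\Gr_m$ is asymptotically expanding in measure $\nu_m$, with expansion parameters independent of $m$.
\end{enumerate}
\end{thm}

\begin{proof}
``(1) $\Rightarrow$ (2)'' is proved as above.

``(2) $\Rightarrow$ (3)'': Given $\alpha$, take an $(N,L)$-set $K\subseteq\Gr$ witnessing quasi-locality for $\epsilon=\frac12\sqrt\alpha$. Each $K\cap\Gr_m$ is an $(N,L)$-set in $\Gr_m$ which does the same for $P_m$. By Lemma~\ref{lem:easy}, it is $(\alpha,\frac12)$-expanding for $\nu_m$.

``(3) $\Rightarrow$ (1)'': Given $\alpha$, take $(\alpha,C)$-expanding $(N,L)$-sets $K^{(m)}=\bigcup_{i=1}^NK_i^{(m)}$ in $\Gr_m$, with $C,N,L$ independent of $m$. The admissible bisections $\bigsqcup_mK_i^{(m)}$, their inverses and $X$ exhibit $K\coloneqq\bigsqcup_mK^{(m)}$ as a $(2N+1,L)$-set. Proposition~\ref{prop:approx} applies to every $P_m$ with the same $n$ and gives contractions $T_m$. Then $\bigoplus_mT_m$ has propagation in $K^{2n}$ and is within $8\alpha^{1/4}$ of $P$.
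\end{proof}

For the second variant, return to a single groupoid and a rank-one projection $P$. Let $\KK$ be a family of admissible bisections which contains $X$ and is closed under products and inverses. Requiring $K_i\in\KK$ in Definition~\ref{defn:NL} defines the algebras $\Roe(\Gr,\KK)$ and $\QL(\Gr,\KK)$, and the notion of $\KK$-asymptotic expansion.

\begin{thm}[{\cite[Theorem 5.3$''$]{LWZ25}}]\label{thm:KK}
We have $P\in\Roe(\Gr,\KK)$ if and only if $P\in\QL(\Gr,\KK)$, if and only if $\Gr$ is $\KK$-asymptotically expanding in measure $\nu$.
\end{thm}

\begin{proof}
The proof of Theorem~\ref{thm:A} either keeps the set $K$ or replaces it by $K^{2n}$, which is again built from members of $\KK$. The maps $\tau_j$ serve only to define an operator, so they need not come from $\KK$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Transformation groupoids}

Let a countable group $\Gamma$ with a proper length function act on $(X,\mu)$ preserving the measure class, and let $B_L\subseteq\Gamma$ be the ball of radius $L$. In $X\rtimes\Gamma$, the set $X\times B_L$ is a $(|B_L|,L)$-set which contains every $(N,L)$-set. So Theorem~\ref{thm:A} recovers the characterisation of asymptotically expanding actions in \cite[Proposition 4.6 and Theorem 4.16]{LVZ23}.

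\subsection{Pair groupoids}

For metric spaces, Proposition~\ref{prop:approx} takes the following form.

\begin{cor}\label{cor:metric}
Let $(X,d)$ be a metric space whose closed balls of radius $R$ have at most $M$ points, and let $0<\epsilon\le\frac13$. Let $P\in\B(\ell^2(X))$ be a rank-one projection such that $\|\chi_AP\chi_B\|<\epsilon$ whenever $d>R$ on $A\times B$. Then $P$ is within $8\sqrt{2\epsilon}$ of a contraction of propagation at most $2R\lceil64M^2/\epsilon^2\rceil$.
\end{cor}

\begin{proof}
Join distinct points at distance at most $R$. A greedy edge colouring splits this graph into fewer than $2M$ matchings, so $\{(x,y)\mid d(x,y)\le R\}$ is a $(2M,R)$-set in the pair groupoid $X\times X$. By Lemma~\ref{lem:easy} it is $(4\epsilon^2,\frac12)$-expanding. Now apply Proposition~\ref{prop:approx}.
\end{proof}

Applied block by block, this shows that a quasi-local block-rank-one projection on a coarse disjoint union of bounded geometry lies in the uniform Roe algebra, as proved in \cite{KLVZ21,LSZ23}.

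\begin{rem}
The error in \cite[Theorem 3.1]{ZZ26} is $4\epsilon$, which is smaller than ours, while the propagation bound there involves the size of balls whose radius grows as $\epsilon\to0$. The rate is irrelevant for Theorem~\ref{thm:A}, but a linear error, with a worse constant, can be recovered as follows.

In the proof of Proposition~\ref{prop:approx}, suppose that $\delta\le\frac16$, take $\eta=\frac12$ instead, and put $S\coloneqq hQh$. This positive contraction is within $\frac12$ of the rank-one operator $hP_\nu h$. Since $Q\ge P_\nu$, we have $\langle S\one,\one\rangle\ge(\int h\dd\nu)^2\ge1-8\delta^2\ge\frac34$. So the spectral projection $E$ of $S$ for $(\frac12,1]$ has rank one and corresponds to an eigenvalue $\lambda\ge\frac34$. From $1-E\le2(1-S)$ we get $\|E-P_\nu\|=\|(1-E)\one\|_2\le4\delta$. Hence the $2nk$-local operator $(S/\lambda)^k$ is within $4\delta+(2/3)^k$ of $P_\nu$. In the setting of Corollary~\ref{cor:metric}, $4\delta=128\epsilon$.
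\end{rem}

\end{document}
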